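\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\def\cf{{\mathcal F}}
\def\ch{{\mathcal H}}
\def\cw{{\mathcal W}}
\def\sg{{\mathscr G}}
\def\sm{{\mathscr M}}
\def\sn{{\mathscr N}}
\def\sll{{\mathscr L}}
\def\bn{{\mathbb N}}
\def\br{{\mathbb R}}
\def\bt{{\mathbb T}}
\def\bz{{\mathbb Z}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Dfn}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[Thm]{Remark}
\addtocounter{section}{-1}

\begin{document}

\title[Dirac operators for self-similar sets]
{Dirac operators built on curves for\\ rectifiably connected self-similar sets}
\author{Claude}
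\date{Autonomous unpublished manuscript}

\begin{abstract}
Christensen, Ivan and Lapidus recovered the geometry of the Sierpinski gasket from the sum of the Dirac operators of all the scaled copies of one closed curve. We extend their theorem to every rectifiably connected self-similar set of dimension greater than one which satisfies the open set condition, and to the analogous metric spaces. The scaled copies of a sequence of closed curves of lengths $L, L/2, L/4,\dots$ give a spectral triple which recovers exactly the geodesic distance, the dimension and the normalized Hausdorff measure, and whose zeta function is the spectral zeta function of a self-similar string. For the Sierpinski carpet and the Menger sponge one curve is enough. In general a sequence is necessary: we construct a sponge in $\br^7$ for which no finite family of curves gives the geodesic distance.
\end{abstract}

\maketitle

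\section{Introduction}

\noindent By the work of Connes \cite{Co}, the geodesic distance, the dimension and the volume of a compact spin manifold can be read off from its Dirac operator and the action of the continuous functions on spinors. The formulas involved make sense for any spectral triple. It is therefore natural to ask, as Lapidus did in \cite{La}, for spectral triples which describe a self-similar fractal in the same way.

Christensen, Ivan and Lapidus \cite{CIL} found such a triple for the Sierpinski gasket. They regard the outer triangle as a circle and add up the Dirac operators of all its images under the iterated similarities. Their main theorem \cite[Section 8]{CIL} says that this sum gives the geodesic distance, the Minkowski dimension, the complex dimensions and the Hausdorff measure of the gasket.

The theorem has since been carried over to the Sierpinski pyramid \cite{CIS} and to the stretched gasket \cite{Ar}, and a deformation of the triple also gives the energy form of the gasket \cite{CGIS}. Lapidus and Sarhad \cite{LS} recover the distance on the harmonic gasket, and on other spaces whose geodesics are assembled from a given countable family of curves. The results closest to ours are those of Guido and Isola, who use the copies of finitely many pairs of points. For a large class of fractals with the open set condition they obtain the dimension and the measure, together with a distance which is Lipschitz equivalent to the geodesic one whenever the latter is Lipschitz equivalent to the Euclidean one \cite{GI1}. For nested fractals they obtain the geodesic distance itself, with the essential norm in place of the norm in Connes' formula \cite{GI2}. There are also constructions on general compact metric spaces \cite{Bu, CI, Pa}, in which the summands are chosen anew at each scale.

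Among the triples which are themselves self-similar, the exact distance was thus obtained in these papers for finitely ramified sets, where a geodesic must enter a cell through one of finitely many points. Without this property the obvious construction fails. On the Sierpinski carpet, the copies of the outer square allow the function $x+y$ to have a commutator of norm one, although the carpet contains the segment from $(0,0)$ to $(1,1/2)$.

\smallskip
We now describe our results. Let $K$ be a compact metric space which is the union of its images under similarities $S_1,\dots,S_m$ of ratios $r_1,\dots,r_m<1$, and define $s$ by $\sum r_i^s=1$. We assume only what is needed for the question to make sense: the geodesic distance is finite, and the $s$-dimensional Hausdorff measure of $K$ is not zero. In $\br^N$ the second assumption is equivalent to the open set condition \cite{Hu, Sc}. Then $s>1$, unless $K$ is an interval, a case which we leave aside.

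We prove in Theorem \ref{main} that $K$ contains closed curves $\gamma_0,\gamma_1,\dots$ of lengths $L, L/2,\dots$ such that the sum of the circle modules of all their scaled copies is a spectral triple with the following properties.
\begin{itemize}
\item[(i)] The induced metric is the {\em geodesic distance}. In fact, the norm of $[D,\pi(f)]$ is the geodesic Lipschitz constant of $f$.
\item[(ii)] The triple is $p$-summable if and only if $p>s$, and $s$ is the {\em Hausdorff and Minkowski dimension} of $K$.
\item[(iii)] The zeta function, whose poles are the {\em complex dimensions}, is
\[
\tr |D|^{-z}=2\Big(\frac{L}{\pi}\Big)^{z}\frac{\zeta(z)}{1-r_1^z-\dots-r_m^z}.
\]
\item[(iv)] Every Dixmier trace gives the same positive multiple of the {\em Hausdorff measure}.
\end{itemize}
Nothing is assumed about ramification, symmetry, the ratios or the rotations, and the geodesic distance is not assumed to be Lipschitz equivalent to the given one.

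One would like to have a single curve, as in \cite{CIL}. We show that this is possible for the Sierpinski carpet, where the curve is a closed polygon with sixteen sides, and for the Menger sponge. But it is false in general. Theorem \ref{counter} gives a sponge in $\br^7$ for which (i) fails for every finite family of curves. The lengths $2^{-j}L$ make up for this as far as the spectrum is concerned: taken together, the curves $\gamma_j$ have exactly the nonzero eigenvalues of one circle.

\smallskip
The main point is (i). We magnify a curve at a typical point and pass to a minimal closed family of such magnifications, in the spirit of Birkhoff's minimal sets and Furstenberg's galleries \cite{Fu}. This produces what we call recurrent segments. They determine the geodesic distance, and each of them is controlled by the copies of any one of its subsegments, however short. We may then shorten these segments at will, which gives (iii).

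Section 1 contains preliminaries. In Section 2 we define the triples and compute their dimension and measure by the methods of \cite{CIL, GI1, GI2}. Recurrent segments are studied in Section 3, and the main theorem is proved in Section 4. Section 5 treats the carpet and the Menger sponge, and Section 6 the counterexample. In Section 7 we consider triples which are not self-similar, and Section 8 lists some open questions.

\section{Notation and preliminaries}

\noindent We use the terminology of \cite{CIL} for unbounded Fredholm modules and spectral triples. We put $\|[D,\pi(f)]\|=\infty$ unless $\pi(f)$ preserves the domain of $D$ and the commutator is bounded. The metric induced by a triple for C$(K)$ is
\[
d_D(x,y):=\sup\{|f(x)-f(y)| \mid \|[D,\pi(f)]\|\le 1\}.
\]
We shall need the following criterion \cite[IV.2, Proposition 4]{Co}. If $T\ge0$ has eigenvalues $O(1/n)$ and $(x-1)\tr T^x\to c$ as $x\to1+$, then $\Tr_\omega(T)=c$ for every Dixmier trace.

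A {\em loop} of length $\ell>0$ in a compact metric space $K$ is a closed curve $\gamma:\br/\ell\bz\to K$ parameterized by arclength. It need not be simple. A {\em segment} is an isometric embedding of a nondegenerate compact interval.

\begin{Dfn}[{\cite[Section 2]{CIL}}]
The {\bf module of a loop} $\gamma$ of length $\ell$ consists of the Hilbert space $L^2(\br/\ell\bz)$, on which $f\in\mathrm C(K)$ acts as multiplication by $f\circ\gamma$, and the operator $D_\gamma=-i\frac{\mathrm d}{\mathrm dt}+\frac{\pi}{\ell}$.
\end{Dfn}

The interval modules of \cite{CIL} correspond to loops which run forth and back along an arc. By \cite[Lemma 2.3]{CIL}, the commutator of $D_\gamma$ with $f$ has norm $\Lip(f\circ\gamma)$. The eigenvalues of $D_\gamma$ are $(2k+1)\pi/\ell$, $k\in\bz$, so for $\re z>1$
\begin{equation}\label{loopzeta}
\tr|D_\gamma|^{-z}=c(z)\,\ell^z,\qquad c(z):=2\pi^{-z}(1-2^{-z})\zeta(z).
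\end{equation}

\smallskip
A {\em self-similar set} is a compact metric space $(K,\rho)$ with more than one point, together with maps $S_1,\dots,S_m:K\to K$ such that
\[
\rho(S_ix,S_iy)=r_i\,\rho(x,y),\quad 0<r_i<1,\qquad K=S_1K\cup\dots\cup S_mK.
\]
The extreme ratios are denoted $r_{\min}$ and $r_{\max}$, and $s$ is given by $\sum r_i^s=1$. Let $\cw$ be the set of finite words in $1,\dots,m$, including the empty word. For $w=i_1\cdots i_n$ we write $S_w=S_{i_1}\cdots S_{i_n}$ and $r_w=r_{i_1}\cdots r_{i_n}$, and we call $K_w=S_wK$ a {\em cell}. Let $\Sigma=\{1,\dots,m\}^\bn$, and let $\kappa:\Sigma\to K$ be the continuous surjection with $\kappa(w\xi)=S_w\kappa(\xi)$.

For $0<h<1$, let $\cw(h)$ consist of the words $w$ with $r_w\le h$ which have no proper prefix with this property. Each $\xi\in\Sigma$ has exactly one prefix in $\cw(h)$. Hence $\sum_{\cw(h)}r_w^s=1$, and $r_{\min}h<r_w\le h$ on $\cw(h)$. We denote by $\mu$ the unique probability measure with $\mu=\sum r_i^s\,\mu\circ S_i^{-1}$; see \cite{Hu}.

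The {\em geodesic distance} $d(x,y)$ is the infimum of the lengths of the curves in $K$ from $x$ to $y$. When finite, it is attained. Our standing assumptions are:
\begin{itemize}
\item[(H1)] $K$ is rectifiably connected, that is, $d$ is finite;
\item[(H2)] the Hausdorff measure $\ch^s(K)$ for the metric $\rho$ is positive.
\end{itemize}
The next lemma is essentially known. The comparison of measure and diameter in the proof of (iii) goes back to Bandt and Graf \cite{BG}.

\begin{Lemma}\label{basic}
\begin{itemize}
\item[(i)] Condition {\rm(H1)} holds as soon as $d(o,S_io)<\infty$ for some $o\in K$ and all $i$. It implies that $d$ is bounded and induces the topology of $K$.
\item[(ii)] For both $\rho$ and $d$, the Hausdorff and Minkowski dimensions of $K$ equal $s$, and $\ch^s$ is a positive finite multiple of $\mu$.
\item[(iii)] There is an integer $M$ such that, for $0<h<1$, a set of $\rho$-diameter at most $h$ meets $K_w$ for at most $M$ words $w\in\cw(h)$.
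\item[(iv)] We have $s>1$, unless $K$ is isometric to an interval.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) We have $d(S_wx,S_wy)\le r_wd(x,y)$. With $C=\max_i d(o,S_io)$ this gives $d(S_wo,S_{wi}o)\le Cr_w$. Joining shortest curves along the prefixes of $\xi$, we obtain $d(o,\kappa(\xi))\le C/(1-r_{\max})$. The cells of level $n$ which contain a given point form a $\rho$-neighborhood of it, and their $d$-diameters tend to zero. As $\rho\le d$, the topologies agree.

(ii) For either metric, the coverings by the cells of $\cw(h)$ show that the upper Minkowski dimension is at most $s$ and that $\ch^s(K)\le(\diam K)^s$. The measure is positive by (H2). For Borel sets $A$ we have $\ch^s(A)\le\sum r_i^s\,\ch^s(S_i^{-1}A)$. Both sides are measures of the same finite mass, so they are equal.

(iii) We use the metric $\rho$. Since $\sum_{\cw(h)}\ch^s(K_w)=\ch^s(K)$, these cells overlap in null sets. If $(A_j)$ covers $K$, the sets $S_wA_j$ with $w\in\cw(h)$ form arbitrarily fine coverings with the same sum of $s$-th powers of diameters. Hence $\ch^s(K)\le\sum_j(\diam A_j)^s$. For a closed set $A$ it follows that $\ch^s(K)\le(\diam A)^s+\ch^s(K\setminus A)$, that is, $\ch^s(A)\le(\diam A)^s$. If $A$ is the union of $n$ cells of $\cw(h)$ which meet a set of diameter at most $h$, we get
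\[
n\,(r_{\min}h)^s\,\ch^s(K)\le(1+2\diam K)^sh^s .
\]

(iv) Let $A$ be the image of a shortest curve between two points at distance $\diam_\rho K$. Its length is $\ch^1(A)\ge\diam_\rho K$, so $s\ge1$. If $s=1$, then $\ch^1(K)\le\diam_\rho K$, so $A$ is a segment and $K\setminus A$ is an open null set. Such a set contains no cell, and is therefore empty.
\end{proof}

From now on we assume that $s>1$.

\section{Self-similar sums of curve triples}

\begin{Dfn}
A {\bf generator} is a nonempty, at most countable family $\Gamma$ of loops in $K$ with finite total length. For $\gamma\in\Gamma$ and $w\in\cw$, let $\gamma_w(t):=S_w\gamma(t/r_w)$, a loop of length $r_w\ell(\gamma)$. The direct sum of the modules of all the loops $\gamma_w$ is denoted $ST(\Gamma)=(\mathrm C(K),H,D)$.
\end{Dfn}

The gasket triple of \cite{CIL} is the case where $\Gamma$ consists of the outer triangle. The dimension and the normalized measure do not depend on the generator.

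\begin{Prop}\label{volume}
For every generator, $ST(\Gamma)$ is a spectral triple, which is $p$-summable if and only if $p>s$. For $\re z>s$,
\[
\tr|D|^{-z}=\frac{\zeta_\Gamma(z)}{1-\sum r_i^z},\qquad\text{where}\quad \zeta_\Gamma(z):=c(z)\sum_{\gamma\in\Gamma}\ell(\gamma)^z .
\]
For every Dixmier trace and every $f\in\mathrm C(K)$,
\[
\Tr_\omega\big(\pi(f)|D|^{-s}\big)=\frac{\zeta_\Gamma(s)}{s\sum r_i^s\log(1/r_i)}\int_Kf\,\mathrm d\mu .
\]
\end{Prop}

\begin{proof}
Every cell contains one of the loops, so $\pi$ is faithful. The $\rho$-Lipschitz functions are dense and have bounded commutators. Summing \eqref{loopzeta} over all the loops gives the first formula, the range of summability and the compactness of the resolvent.

None of the words with $r_{\max}h<r_w\le h$ is a prefix of another, so there are at most $(r_{\max}h)^{-s}$ of them. Summing a geometric series, we find that at most $Ch^{-s}$ words have $r_w\ge h$, for any $h>0$. The eigenvalues of $|D|$ are the numbers $\lambda/r_w$, where $\lambda$ runs through the eigenvalues of $\oplus_\Gamma|D_\gamma|$. Hence at most $C\zeta_\Gamma(s)R^s$ of them lie in $[0,R]$, and $\zeta_\Gamma(s)$ is finite because $s>1$. Connes' criterion therefore applies to $|D|^{-s}$, and it gives the last formula for $f=1$.

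The functional $\tau(f)=\Tr_\omega(\pi(f)|D|^{-s})$ is positive. The summands of the empty word contribute a trace class operator. On the summands whose word begins with $i$, the operator $\pi(f)|D|^{-s}$ is unitarily equivalent to $r_i^s\,\pi(f\circ S_i)|D|^{-s}$ on $H$. Thus $\tau(f)=\sum r_i^s\tau(f\circ S_i)$, and $\tau$ is a multiple of $\mu$.
\end{proof}

The metric does depend on the generator. To study it, we put
\[
\cf(\Gamma):=\{f\in\mathrm C(K,\br)\mid \|[D,\pi(f)]\|\le1\},\qquad f_w:=r_w^{-1}f\circ S_w .
\]
Then $f\in\cf(\Gamma)$ if and only if $f_w\circ\gamma$ is $1$-Lipschitz for all $w\in\cw$ and $\gamma\in\Gamma$. In particular, $\cf(\Gamma)$ is closed under uniform limits, change of sign, addition of constants and the maps $f\mapsto f_w$.

\begin{Dfn}
A generator is {\bf connecting} if there are $o\in K$ and $C<\infty$ such that $|f(S_io)-f(o)|\le C$ for all $i$ and all $f\in\cf(\Gamma)$.
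\end{Dfn}

By (H1) there is a loop through $o,S_1o,\dots,S_mo$, and any generator which contains such a loop is connecting.

\begin{Lemma}\label{equi}
If $\Gamma$ is connecting, the functions in $\cf(\Gamma)$ are Lipschitz for $d$ with a common constant. Consequently, a sequence $(f_k)$ in $\cf(\Gamma)$ has a uniformly convergent subsequence whenever $f_k(x_k)$ is bounded for some points $x_k$.
\end{Lemma}

\begin{proof}
Applying the definition to $f_w$, we get $|f(S_{wi}o)-f(S_wo)|\le Cr_w$. By continuity, the oscillation of $f$ on $K_w$ is then at most $Br_w$, where $B=2C/(1-r_{\max})$. A curve of length $h<1$ is covered by $M$ cells of $\cw(h)$. Its image under $f$ is an interval which is covered by $M$ sets of diameter at most $Bh$, so this interval has length at most $MBh$. Hence $\Lip_d(f)\le MB$. The last statement follows from the Arzel\`a--Ascoli theorem.
\end{proof}

\section{Recurrent segments}

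\noindent We have to bring the constant in Lemma \ref{equi} down to one, and we shall do so by magnifying curves. Two points require care. A curve may meet a cell in a Cantor set, so we must allow curves defined on compact sets. Moreover, a limit of curves may lie in a cell which none of them meets. We avoid the second difficulty by working in $\Sigma$, where the cylinder sets are open and closed.

\begin{Dfn}
A {\bf track} is a nonempty compact set $G\subset\br\times\Sigma$ such that
\[
\forall (t,\xi),(t',\xi')\in G:\quad\rho(\kappa(\xi),\kappa(\xi'))\le|t-t'|.
\]
It is {\bf straight} if equality always holds. Its projection to $\br$ is denoted $\dom G$, and $\alpha_G:\dom G\to K$ is the map given by $\alpha_G(t)=\kappa(\xi)$ for $(t,\xi)\in G$.
\end{Dfn}

Every $1$-Lipschitz curve $\alpha$ equals $\alpha_G$ for the track $G=\{(t,\xi)\mid\kappa(\xi)=\alpha(t)\}$. For a track $G$, a word $w$ and $a\in\br$, the {\em magnification}
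\[
G^{w,a}:=\{(t,\xi)\mid(a+r_wt,\,w\xi)\in G\}
\]
is either empty or a track.

\begin{Dfn}
A family of tracks is {\bf hereditary} if it is closed under passing to nonempty compact subsets, nonempty magnifications and limits in the Hausdorff metric. If it contains a track $G$ whose domain is a nondegenerate interval, the family is {\bf thick}, and $\alpha_G$ is called an {\bf arc} of the family. A {\bf minimal family} is a thick hereditary family which contains no other. An arc of a minimal family of straight tracks is a {\bf recurrent segment}.
\end{Dfn}

The arcs in a decreasing chain of thick families may become arbitrarily short. To obtain minimal families, we express thickness by a closed condition. With $M$ as in Lemma \ref{basic}, a {\em pattern} is an $M$-tuple of pairs $(G_j,\lambda_j)$, where the $G_j$ are tracks, $r_{\min}\le\lambda_j\le1$, and
\[
\lambda_1\dom G_1\cup\dots\cup\lambda_M\dom G_M=[0,1].
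\]
The tracks of a pattern lie in the compact space $[0,1/r_{\min}]\times\Sigma$, and all the defining conditions are preserved under Hausdorff limits. So the patterns form a compact metrizable space.

Suppose that $\dom G$ contains $[a,a+h]$, where $0<h<1$, and let $G'$ be the part of $G$ over this interval. By Lemma \ref{basic}(iii), at most $M$ words $w\in\cw(h)$ give a nonempty set $(G')^{w,a}$. The corresponding pairs
\begin{equation}\label{pattern}
\big((G')^{w,a},\,r_w/h\big),
\end{equation}
repeated if necessary, form a pattern. We call it the pattern of $G$ over $[a,a+h]$.

\begin{Lemma}\label{minimal}
A hereditary family is thick if and only if it contains all the tracks of some pattern. Every thick hereditary family contains a minimal family.
\end{Lemma}

\begin{proof}
A thick family contains a pattern by \eqref{pattern}. Conversely, one of finitely many closed sets covering $[0,1]$ contains an interval. So one track of any pattern has a compact subset whose domain is a nondegenerate interval.

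The patterns whose tracks belong to a given hereditary family form a compact set. For a chain of thick hereditary families these sets are nonempty and nested. The intersection of the chain is therefore thick, and Zorn's lemma applies.
\end{proof}

We recall Kirchheim's theorem on metric differentiability \cite{Ki} in the case of a curve $\alpha$ parameterized by arclength. For almost every $a$,
\begin{equation}\label{kirch}
\rho(\alpha(t),\alpha(t'))=|t-t'|+o\big(|t-a|+|t'-a|\big)\quad\text{as }t,t'\to a.
\end{equation}
In $\br^N$ this is just Lebesgue's differentiation theorem.

\begin{Prop}\label{blowup}
Let $\Gamma$ be connecting and $f\in\cf(\Gamma)$. Let $\alpha$ be an arc of a hereditary family $\sg$, and suppose that $\alpha$ is parameterized by arclength. Then for almost every $a$ the derivative $\theta=(f\circ\alpha)'(a)$ exists, and there is a minimal family $\sm\subset\sg$ of straight tracks with the following property: for each arc $\beta$ of $\sm$ there is $g\in\cf(\Gamma)$ such that $g(\beta(t))=\theta t$ for all $t$.
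\end{Prop}

\begin{proof}
By Lemma \ref{equi}, $f\circ\alpha$ is Lipschitz. Fix an interior point $a$ at which it is differentiable and \eqref{kirch} holds. Let $\sn$ be the family of those straight tracks $G\in\sg$ for which some $g\in\cf(\Gamma)$ satisfies
\begin{equation}\label{slope}
\forall(t,\xi)\in G:\quad g(\kappa(\xi))=\theta t .
\end{equation}
By Lemma \ref{minimal}, it is enough to prove that $\sn$ is hereditary and thick.

Straightness passes to subsets, magnifications and limits. If $g$ satisfies \eqref{slope} for $G$, it does so for the subsets of $G$, and $g_w-\theta b/r_w$ does so for $G^{w,b}$. If $G_k\to G$ and $g_k$ satisfies \eqref{slope} for $G_k$, then by Lemma \ref{equi} a subsequence of $(g_k)$ converges uniformly, and its limit satisfies \eqref{slope} for $G$. Hence $\sn$ is hereditary.

Write $\alpha=\alpha_G$ with $G\in\sg$, let $h_k\to0+$, and consider the patterns of $G$ over $[a,a+h_k]$. Denote their tracks by $G_{k,j}\in\sg$. If $G_{k,j}$ comes from the word $w$, we put
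\[
g_{k,j}:=\frac{f\circ S_w-f(\alpha(a))}{r_w}\in\cf(\Gamma).
\]
For $(t,\xi)\in G_{k,j}$ we have $S_w\kappa(\xi)=\alpha(a+r_wt)$, with $0\le t\le1/r_{\min}$ and $r_w\le h_k$. By the choice of $a$, it follows that
\[
g_{k,j}(\kappa(\xi))=\theta t+o(1),\qquad\rho(\kappa(\xi),\kappa(\xi'))=|t-t'|+o(1)
\]
as $k\to\infty$, uniformly for $(t,\xi),(t',\xi')\in G_{k,j}$. Along a subsequence the patterns converge, and by Lemma \ref{equi} so do the $M$ sequences $(g_{k,j})_k$. Each track of the limit pattern lies in $\sg$, is straight and satisfies \eqref{slope}. So $\sn$ is thick.
\end{proof}

Taking $f=0$ and $\sg$ the family of all tracks, we see that recurrent segments exist. We now use the proposition twice. First, the recurrent segments determine the geodesic distance.

\begin{Prop}\label{criterion}
Let $\Gamma$ be connecting. Suppose that $|g(x)-g(y)|\le\rho(x,y)$ whenever $g\in\cf(\Gamma)$ and $x,y$ are the endpoints of a recurrent segment. Then
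\begin{equation}\label{lipnorm}
\forall f\in\mathrm C(K):\quad\|[D,\pi(f)]\|=\Lip_d(f).
\end{equation}
In particular, $d_D=d$.
\end{Prop}

\begin{proof}
Let $f\in\cf(\Gamma)$ and let $\alpha$ be a curve parameterized by arclength. We apply Proposition \ref{blowup} to the family of all tracks. For almost every $a$, the number $(f\circ\alpha)'(a)$ is the slope of some $g\in\cf(\Gamma)$ along some recurrent segment, so it lies in $[-1,1]$. Since $f\circ\alpha$ is Lipschitz, it is $1$-Lipschitz. Hence $\Lip_d(f)\le1$. Conversely, a real function with $\Lip_d(f)\le1$ belongs to $\cf(\Gamma)$, because loops are $1$-Lipschitz for $d$.

This proves \eqref{lipnorm} for real functions. For complex $f$, each side is the supremum of its values on the functions $\re(e^{i\varphi}f)$. Finally, the functions $d(x,\cdot)$ show that $d_D=d$.
\end{proof}

Second, a recurrent segment is controlled by any part of it.

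\begin{Prop}\label{part}
Let $\beta$ be a recurrent segment. Suppose that $\Gamma$ is connecting and that some loop of $\Gamma$ runs through a subsegment $\beta'$ of $\beta$. Then $f\circ\beta$ is $1$-Lipschitz for every $f\in\cf(\Gamma)$.
\end{Prop}

\begin{proof}
Let $\sg$ be a minimal family which has $\beta$ as an arc. Then $\beta'$ is an arc of $\sg$ too. We apply Proposition \ref{blowup} to $\sg$ and $\alpha=\beta$. By minimality, the resulting family $\sm$ is $\sg$ itself. So for almost every $a$, some $g\in\cf(\Gamma)$ has the slope $(f\circ\beta)'(a)$ along $\beta'$. But $g\circ\beta'$ is $1$-Lipschitz. Hence the derivative of the Lipschitz function $f\circ\beta$ is bounded by one almost everywhere.
\end{proof}

\section{Self-similar sets: geodesic metric and Hausdorff measure}

\begin{Thm}\label{main}
Let $K$ be a rectifiably connected self-similar set with $\ch^s(K)>0$, not isometric to an interval. Let $o\in K$, and let $\gamma_0$ be any loop through $o,S_1o,\dots,S_mo$, say of length $L$. Then there are loops $\gamma_j$, $j\ge1$, of lengths $2^{-j}L$, each running forth and back along a segment, such that the spectral triple $ST(\{\gamma_0,\gamma_1,\dots\})$ has the following properties.
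\begin{itemize}
\item[(i)] We have $\|[D,\pi(f)]\|=\Lip_d(f)$ for all $f\in\mathrm C(K)$, and the induced metric is the geodesic distance.
\item[(ii)] The triple is $p$-summable if and only if $p>s$. The number $s$ is the Hausdorff and the Minkowski dimension of $K$, for both $\rho$ and $d$.
\item[(iii)] For $\re z>s$,
\[
\tr|D|^{-z}=2\Big(\frac L\pi\Big)^z\frac{\zeta(z)}{1-\sum r_i^z}.
\]
\item[(iv)] For every Dixmier trace and every $f\in\mathrm C(K)$,
\[
\Tr_\omega\big(\pi(f)|D|^{-s}\big)=\frac{2(L/\pi)^s\zeta(s)}{s\sum r_i^s\log(1/r_i)}\int_Kf\,\mathrm d\mu,
\]
where $\mu$ is the normalized $s$-dimensional Hausdorff measure, for both $\rho$ and $d$.
\end{itemize}
\end{Thm}

\begin{proof}
The pairs of endpoints of recurrent segments form a nonempty subset of the compact metric space $K\times K$. Choose recurrent segments $\beta_1,\beta_2,\dots$ whose pairs of endpoints are dense in this subset. For $j\ge1$, take an integer $N_j$ so large that $\beta_j$ has a subsegment of length $2^{-j}L/(2N_j)$, and let $\gamma_j$ run $N_j$ times forth and back along it.

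The generator $\Gamma=\{\gamma_j\mid j\ge0\}$ is connecting. By Proposition \ref{part}, each $f\in\cf(\Gamma)$ satisfies $|f(x)-f(y)|\le\rho(x,y)$ for the endpoints $x,y$ of each $\beta_j$. By continuity this holds for all recurrent segments, and (i) follows from Proposition \ref{criterion}.

By \eqref{loopzeta},
\[
\zeta_\Gamma(z)=2\pi^{-z}(1-2^{-z})\zeta(z)\sum_{j\ge0}2^{-jz}L^z=2(L/\pi)^z\zeta(z).
\]
Indeed, the eigenvalues $2^j(2k+1)\pi/L$ of the loops $\gamma_j$ run exactly once through the nonzero multiples of $\pi/L$. Now (ii)--(iv) follow from Proposition \ref{volume} and Lemma \ref{basic}.
\end{proof}

\begin{rem}
Up to an exponential factor, the function in (iii) is the spectral zeta function of a self-similar string with ratios $r_1,\dots,r_m$; see \cite{LvF}. Its poles are $1$ and the complex solutions of $\sum r_i^z=1$, except for any which are cancelled by zeros of $\zeta$. There is no cancellation for $\re z\ge1$. If all the ratios equal $r$, the set of complex dimensions is therefore
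\[
\{1\}\cup\{s+2\pi\sqrt{-1}\,k/\log(1/r)\mid k\in\bz\},
\]
which for the gasket is the set found in \cite{CIL}.
\end{rem}

\begin{rem}
Neither hypothesis can be dropped. Condition (H1) says that the geodesic distance is a metric. The computation of the metric dimension does not use (H2), and without (H2) the Hausdorff measure in that dimension vanishes.
\end{rem}

\section{The Sierpinski carpet and the Menger sponge}

\noindent Let $b\ge2$ be an integer and $A\subset\{0,\dots,b-1\}^N$. The {\em sponge} with digit set $A$ is the self-similar set $K\subset[0,1]^N$ of the maps $S_a(x)=(x+a)/b$, $a\in A$. It satisfies the open set condition, and hence (H2). Its recurrent segments are easy to locate.

\begin{Lemma}\label{lines}
Each recurrent segment of a sponge lies on a line which is contained in $K+\bz^N$.
\end{Lemma}

\begin{proof}
Let $\sll$ be the family of tracks with $\alpha_G(t)=p+te$, where $|e|=1$ and $p+\br e\subset K+\bz^N$. The set $K+\bz^N$ is closed and is mapped into itself by the affine maps $S_w^{-1}$, so $\sll$ is hereditary.

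Let $\alpha_G$ be an arc of a minimal family $\sm$ of straight tracks, defined on $[a-\delta,a+\delta]$. Each track in the pattern of $G$ over $[a,a+h]$ is given by a map $t\mapsto p+te$ which takes values in $K+\bz^N$ for $|t|\le\delta/h$. A limit of these patterns as $h\to0$ has its tracks in $\sm\cap\sll$. So $\sm\cap\sll$ is thick, and $\sm\subset\sll$.
\end{proof}

The Sierpinski carpet and the Menger sponge are the sponges with $b=3$ and $N=2,3$ whose digits have at most one coordinate equal to $1$. Consider the following sixteen segments in the unit square: the four sides, the four segments joining the midpoints of adjacent sides, and the eight segments joining a corner to the midpoint of a side which does not contain it. Four of them end at each corner and four at each midpoint. So there is a closed polygon $P$ which runs once through each of them. Its length is $4+2\sqrt2+4\sqrt5$.

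\begin{Thm}\label{carpet}
The polygon $P$ lies in the Sierpinski carpet, and $ST(\{P\})$ satisfies \eqref{lipnorm}. The Menger sponge also has a generator which consists of one loop and satisfies \eqref{lipnorm}.
\end{Thm}

\begin{proof}
Let $K$ be the carpet. The segments in $K$ are known \cite{BM, DT}, and we give the short argument for the lines in $K+\bz^2$. Such a line and its multiples by $3^n$ avoid the hole $(1/3,2/3)^2$ modulo $\bz^2$. The line is therefore not dense in the torus, so its image there is given by $qx-py=u\pmod1$, with $p,q$ coprime. The function $qx-py$ maps the hole onto the open interval of length $(|p|+|q|)/3$ centered at $(q-p)/2$, and all the numbers $3^nu$ must avoid this interval modulo $1$. This leaves three cases:
\begin{itemize}
\item $|p|+|q|=1$, and $u$ lies in the middle third Cantor set $E$;
\item $|p|+|q|=2$, and $u=1/2$;
\item $|p|+|q|=3$, and $u=0$.
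\end{itemize}
The lines of the last two types cut out of the square exactly the twelve slanted sides of $P$. These do lie in $K$: their multiples by $3^n$ avoid the hole, so their points without a triadic rational coordinate are in $K$, and $K$ is closed.

The boundaries of the eight cells of level one form a connected graph, so $\{P\}$ is connecting. If $y$ is the left endpoint of one of the intervals in the construction of $E$, then $[0,1]\times\{y\}$ is a finite union of lower sides of cells. So each $f\in\cf(\{P\})$ is $1$-Lipschitz on it. By continuity this holds for all $y\in E$, and likewise for vertical lines. Lemma \ref{lines} and Proposition \ref{criterion} now give \eqref{lipnorm}.

Let next $K$ be the Menger sponge. Since its opposite faces are translates of each other, $(K+\bz^3)\cap[0,1]^3=K$. The projection of a line in $K+\bz^3$ to a coordinate plane is a point or one of the lines above. Hence only finitely many such lines without a constant coordinate meet the cube. Let $\gamma$ be a loop which runs through their parts in the cube and through the copy of $P$ on each face. It is connecting, as before.

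Consider one of the remaining lines, say with $z$ constant. Then $z\in E$ modulo $1$. If the line is parallel to an axis, its part in the cube is a limit of segments made up of edges of cells. Otherwise, we approximate $z$ by left endpoints as above, and obtain it as a limit of segments made up of slanted sides of the copies of $P$ on lower faces of cells. In each case the functions in $\cf(\{\gamma\})$ are $1$-Lipschitz along it, and Proposition \ref{criterion} applies again.
\end{proof}

By Proposition \ref{volume}, these two triples also give the dimensions $\log8/\log3$ and $\log20/\log3$, the corresponding complex dimensions and the Hausdorff measures.

\section{A sponge which needs infinitely many curves}

\begin{Thm}\label{counter}
There is a rectifiably connected sponge $K\subset\br^7$, with $b=6$, such that for every finite generator $\Gamma$ there are points $p,p'\in K$ with $d_D(p,p')>d(p,p')$.
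\end{Thm}

The sponge will contain lines which are wedged between the removed cubes, so that they cannot be translated at all. A generator has to meet the orbit of each such line under multiplication by $6$, and there will be too many orbits for finitely many curves.

Let $\bt=\br/\bz$, and consider the open boxes in $\bt^3$
\[
U_+:=(\tfrac12,1)\times(0,\tfrac16)\times(\tfrac13,\tfrac12),\qquad U_-:=-U_+ .
\]
We write the points of $\br^7$ as $(x,y_1,z_1,y_2,z_2,y_3,z_3)$, and let $P_i:\br^7\to\bt^3$ be given by the coordinates $(x,y_i,z_i)$. The digit set $A$ consists of the points of $\{0,\dots,5\}^7$ for which none of the three triples $(x,y_i,z_i)$ lies in
\[
\big(\{3,4,5\}\times\{0\}\times\{2\}\big)\cup\big(\{0,1,2\}\times\{5\}\times\{3\}\big).
\]
These are the digits of the cubes of side $1/6$ which make up $U_+$ and $U_-$. Let $K$ be the corresponding sponge, and put
\[
X:=\{p\in\br^7\mid P_i(6^jp)\notin U_+\cup U_-\text{ for }i=1,2,3\text{ and all }j\ge0\}.
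\]
This set is closed and $\bz^7$-periodic, $6X\subset X$, and $K\subset X$. Conversely, a point of $X\cap[0,1]^7$ without a $6$-adic rational coordinate lies in $K$. Hence $K$ contains every segment in $X\cap[0,1]^7$ on which no coordinate is constant.

\begin{Lemma}
The sponge $K$ is rectifiably connected.
\end{Lemma}

\begin{proof}
The edges of the unit cube in the directions $x$ and $y_i$ lie in $K$. So do the edges in the direction $z_i$ on which $x=y_i$. These edges connect all the vertices of the cube. Hence, for $a\in A$, the vertices of the cube $S_a[0,1]^7$ are joined by polygons in $K$. Each of these cubes shares a vertex with one whose digits $y_1,y_2,y_3$ all lie in $\{1,\dots,4\}$. The cubes of the latter kind are all retained and form a connected block. As $0\in A$, Lemma \ref{basic}(i) applies with $o=0$.
\end{proof}

For $n\ge1$ we put
\[
q:=6^n+1,\qquad u:=\frac12-\frac1{2q},\qquad C(c):=\{(qt,\,t,\,t+c)\mid t\in\br\}\subset\bt^3 .
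\]
Since $q$ is odd, $qu$ is an integer, and $6^nu=-u$ in $\bt$. Note also that $kC(c)=C(kc)$ for every integer $k\ne0$.

\begin{Lemma}\label{pinned}
\begin{itemize}
\item[(i)] The circles $6^jC(u)$, $j\ge0$, avoid $U_+\cup U_-$.
\item[(ii)] Let $C'=C(u)+(0,\alpha,\beta)$, where $\alpha,\beta$ are sufficiently small in terms of $n$. If $C'$ and $6^nC'$ avoid $U_+\cup U_-$, then $\alpha=\beta=0$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) As $6^nC(u)=-C(u)$, it is enough to consider $0\le j<n$. Modulo $1$, the difference $z-y$ lies in $(1/6,1/2)$ on $U_+$ and in $(1/2,5/6)$ on $U_-$. For $1\le j<n$ it equals $-6^j/(2q)\in(-1/12,0)$ on $6^jC(u)$, so this circle avoids both boxes. Since $1/3<u<1/2$, the circle $C(u)$ avoids $U_-$. If $0<t<1/6$ and $t+u<1/2$, then $0<qt<1/2$. So $C(u)$ avoids $U_+$ as well.

(ii) The parameters $t=-\alpha/2$ and $t=1/(2q)-\beta/2$ give the points
\[
\Big(-\frac{q\alpha}2,\ \frac\alpha2,\ u+\beta-\frac\alpha2\Big)\quad\text{and}\quad
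\Big(\frac12-\frac{q\beta}2,\ \frac1{2q}+\alpha-\frac\beta2,\ \frac12+\frac\beta2\Big)
\]
of $C'$. The first lies in $U_+$ if $\alpha>0$, and the second if $\beta<0$. Thus $\alpha\le0\le\beta$. The circle $-6^nC'=C(u)-6^n(0,\alpha,\beta)$ also avoids $U_+$, and the same argument gives $\beta\le0\le\alpha$.
\end{proof}

Let $Q:=(q^{-1}\bz/\bz)^2$. For $c=(c_2,c_3)\in Q$, consider the circle
\[
\Lambda_c:=\{(qt,\ t,\ t+u,\ t+c_2,\ t+c_2+u,\ t+c_3,\ t+c_3+u)\mid t\in\br\}
\]
in $\bt^7$. Since $qc_2$ and $qc_3$ are integers, $P_i\Lambda_c=C(u)$ for each $i$. Since $6^{2n}\equiv1\pmod q$, we have $6^{2n}\Lambda_c=\Lambda_c$. Let $Z_c\subset\br^7$ be the preimage of $\bigcup_{0\le j<2n}6^j\Lambda_c$. It is a closed union of lines parallel to the unit vector $e$ in the direction $(q,1,\dots,1)$. We have $6Z_c\subset Z_c$, and $Z_c\subset X$ by Lemma \ref{pinned}(i).

Moreover, there is $\eps>0$ such that
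\begin{equation}\label{rigid}
h\in Z_c,\quad\eta\perp e,\quad|\eta|\le\eps,\quad h+\eta+\br e\subset X\quad\Longrightarrow\quad\eta=0 .
\end{equation}
To see this, multiply the line by a power $6^j$, $0\le j<2n$, which takes $h$ to $\Lambda_c$. Its image in $\bt^7$ is then $\Lambda_c+\eta'$, where $\eta'$ is the vector in $6^j\eta+\br e$ with vanishing $x$-coordinate. For small $\eps$, Lemma \ref{pinned}(ii) applies to the three projections and gives $\eta'=0$, whence $\eta=0$.

\begin{Lemma}\label{essential}
If no loop of a generator $\Gamma$ meets $Z_c$, there are $p,p'\in K$ with $d_D(p,p')>d(p,p')$.
\end{Lemma}

\begin{proof}
Write $Z=Z_c$ and choose a segment of $Z$ in the unit cube, from $p$ to $p'=p+Te$ with $T>0$. It lies in $K$, so $d(p,p')=T$. For a curve $\sigma$ in $K$ parameterized by arclength, define its cost as its length plus the Lebesgue measure of $\sigma^{-1}(Z)$. The infimum of the costs gives a metric $d'$ with $d\le d'\le2d$.

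If $w$ has $j$ letters, then $6^jS_w(x)=x$ modulo $\bz^7$. As $6Z\subset Z$, none of the loops $\gamma_w$ meets $Z$. So the continuous function $d'(p,\cdot)$ belongs to $\cf(\Gamma)$, and it is enough to prove that $d'(p,p')>T$.

Suppose not. Then there are curves $\sigma_k:[0,T_k]\to K$ from $p$ to $p'$, parameterized by arclength, such that $T_k\to T$ and the measure of $\sigma_k^{-1}(Z)$ tends to zero. Since $\int|\sigma_k'-e|^2=2(T_k-T)$, there are positive numbers $\delta_k\to0$ with $\int|\sigma_k'-e|\le\delta_k^2$. By the Hardy--Littlewood maximal inequality, the points which lie in some interval on which the mean of $|\sigma'_k-e|$ exceeds $\delta_k$ form a set of measure $O(\delta_k)$. For large $k$ we can therefore choose $t_k\in[T/3,2T/3]$ such that $\sigma_k(t_k)\notin Z$ and
\begin{equation}\label{flat}
|\sigma_k(t_k+t)-\sigma_k(t_k)-te|\le\delta_k|t|\qquad\text{for }|t|\le T/3 .
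\end{equation}

Write $\sigma_k(t_k)=h_k+\eta_k$, where $h_k\in p+\br e$ and $\eta_k\perp e$. Then $0<|\eta_k|\le\delta_k^2$, so there are integers $j_k\to\infty$ with $\eps/6<6^{j_k}|\eta_k|\le\eps$. Passing to a subsequence, we may assume that $6^{j_k}h_k\to h\in Z$ modulo $\bz^7$ and that $6^{j_k}\eta_k\to\eta\ne0$. For each real $t$, the points $6^{j_k}\sigma_k(t_k+6^{-j_k}t)$ are defined for large $k$ and lie in $X$. By \eqref{flat} they converge to $h+\eta+te$ modulo $\bz^7$. Hence $h+\eta+\br e\subset X$, contrary to \eqref{rigid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Consider the Lipschitz map $\psi:\br^7\to\bt^2$ given by $(y_2-y_1,\,y_3-y_1)$. It sends $Z_c$ onto the orbit of $c$ under multiplication by $6$. This multiplication permutes $Q$ and has at least $q^2/(2n)$ orbits.

If $\Gamma$ is finite, the images of its loops under $\psi$ are finitely many rectifiable curves. The points of $Q$ are at mutual distance at least $1/q$, so these curves contain at most $Bq$ of them, where $B$ does not depend on $n$. For large $n$ we have $q^2/(2n)>Bq$, and some orbit is missed. Then no loop of $\Gamma$ meets the corresponding set $Z_c$, and Lemma \ref{essential} applies.
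\end{proof}

\section{Arbitrary geodesic spaces}

\noindent In Theorem \ref{main} the dimension and the measure are forced by the similarities. If the sum is not required to be self-similar, they can be prescribed freely, on any compact geodesic space. The following elementary statement is a counterpart for curves of the constructions in \cite{CI, Pa}. It covers, for instance, geodesic metrics on self-similar sets with overlaps.

\begin{Prop}
Let $(Y,d)$ be a compact geodesic space with more than one point, $\nu$ a Borel probability measure on $Y$, and $s>1$. There are loops $\gamma_j$ of lengths $j^{-1/s}$, $j\ge1$, the sum of whose modules is a spectral triple with $\|[D,\pi(f)]\|=\Lip_d(f)$ and
\[
\tr|D|^{-z}=c(z)\zeta(z/s),\qquad\Tr_\omega\big(\pi(f)|D|^{-s}\big)=c(s)\int_Yf\,\mathrm d\nu .
\]
\end{Prop}

\begin{proof}
The set $J=\{\lceil k^s\rceil\mid k\in\bn\}$ has density zero, and $\sum_Jj^{-1/s}=\infty$. Join each pair of points of a countable dense set by a geodesic. Any arc of length at most $\ell/2$ is traversed by some loop of length $\ell$. So we can use the indices in $J$, in order, to cover each of these geodesics by finitely many loops $\gamma_j$. This gives faithfulness and the formula for the commutators.

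For $j\notin J$, let $\gamma_j$ be any loop of the right length through $x_j$, where $(x_j)$ is equidistributed for $\nu$. Moving $x_j$ onto $\gamma_j$ for $j\in J$ preserves equidistribution. The zeta function is given by \eqref{loopzeta}, and the count in Proposition \ref{volume} shows that $|D|^{-s}$ has eigenvalues $O(1/n)$.

Let $f$ be positive. Its oscillation on $\gamma_j$ tends to zero, and each $|D_{\gamma_j}|^{-s}$ is of trace class. So $\pi(f)|D|^{-s}$ has the same Dixmier traces as $T=\oplus_jf(x_j)|D_{\gamma_j}|^{-s}$. By partial summation,
\[
(x-1)\tr T^x=c(sx)(x-1)\sum_jf(x_j)^xj^{-x}\longrightarrow c(s)\int_Yf\,\mathrm d\nu
\]
as $x\to1+$, and Connes' criterion completes the proof.
\end{proof}

\section{Concluding remarks}

\noindent The loops $\gamma_j$, $j\ge1$, in Theorem \ref{main} are contractible. The loop $\gamma_0$ can be taken homotopic to any given rectifiable loop, by adding excursions to the points $o$ and $S_io$. So the triple can be made to wind around the holes of $K$, as the gasket triples of \cite{CIL, CIS} do.

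The following questions are not settled here.
\begin{itemize}
\item[(i)] What is the least $N$ for which Theorem \ref{counter} has an analogue in $\br^N$? In particular, is one loop enough for every rectifiably connected planar self-similar set with the open set condition?
\item[(ii)] Does the metric statement of Theorem \ref{main} hold without (H2)? Our proof uses this hypothesis only through Lemma \ref{basic}(iii).
\item[(iii)] Is there a version for self-conformal sets? There the explicit zeta function would have to be replaced by one defined through a transfer operator.
\end{itemize}

\end{document}
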